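\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Sharp bounds for the Tutte polynomial of a linear matroid]
{Sharp Fine-Grained Bounds for the Tutte Polynomial\\ of a Linear Matroid without \#ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Kaski proved that, under \#ETH, the Tutte polynomial of a linear matroid of dimension $k$ on $k^{O(1)}$ points cannot be computed in time $k^{o(k)}$. That hypothesis was refuted in 2026. We derive the bound from a weaker hypothesis that remains open, by a reduction that loses nothing in the exponent.

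Let $s\in[0,1]$ be the limit, as the arity grows, of the best running-time exponent for counting the assignments of a dense constraint satisfaction instance by the number of violated clauses. Max-$r$-SAT and $k\times k$ Clique are special cases of this task. Over every fixed field $\F_q$, the Tutte polynomial cannot be computed in time $m^{(s-\epsilon)k}$ on $m=k^c$ points when $c$ is large, nor in time $q^{(s/4-\epsilon)k^2}$ on $q^k$ points. A corresponding bound holds at all intermediate densities. If $s=1$, for instance if Max-$r$-SAT needs time $2^{(1-o_r(1))n}$, then enumerating the flats has the optimal exponent throughout this range. The bounds hold already for counting the spanning sets of a binary matroid. The proof has three steps:
\begin{enumerate}
\item evaluations at one point count matrices $A$ according to conditions on single products $Au$;
\item a pattern of induced matchings lets almost every entry of $A$ carry information; and
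\item a congruence for bilinear character sums expresses any clause through such conditions, modulo a large power of $q$.
\end{enumerate}
Over fields of polynomial size we also obtain a sharp bound from CNF-SAT of unbounded width.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear matroids and the Tutte polynomial}

A matrix $M\in\F_q^{k\times m}$ of rank $k$ represents a \emph{linear matroid} of \emph{dimension} $k$. Its \emph{points} are the columns of $M$, which form a multiset $E$. Writing $\rho(S)$ for the rank of $S\subseteq E$, the \emph{Tutte polynomial} is
\begin{equation}\label{eq:tutte}
T_M(x,y)=\sum_{S\subseteq E}(x-1)^{k-\rho(S)}(y-1)^{|S|-\rho(S)}.
\end{equation}
For graphic matroids it can be computed in time $2^km^{O(1)}$~\cite{BHKK}. Bj\"orklund and Kaski~\cite{BK} gave an algorithm for all linear matroids that uses $m^{k+O(1)}$ field operations. They also proved that the counting exponential time hypothesis (\#ETH) excludes time $k^{o(k)}$ for $m=k^{O(1)}$, both over fields of size $k^{O(1)}$ and over each fixed finite field.

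Two questions remain. The first is whether there is still evidence for this lower bound, because \#ETH is false: \#$r$-SAT can be solved in time $2^{o(n)}$ for every fixed $r$~\cite{Anthropic,OpenAI}; see also Gaspers~\cite{Gaspers}. The second concerns the constant in the exponent. A lower bound of $k^{\Omega(k)}$ leaves room for running times such as $m^{k/100}$ or $k^km^{O(1)}$.

\subsection{Our results---the exponent at every density}

The new satisfiability algorithms rest on sparsification. They are not known to give subexponential time for dense optimization problems, even Max-2-SAT; see~\cite{Kutzkov}. We start from such a problem.

An \emph{$r$-CSP instance} has $v$ variables with a common domain $\{0,1\}^g$, where $2\le 2^g\le v$, and a set of distinct \emph{clauses}. Each clause forbids one combination of values for at most $r$ variables. We say that the instance has $n=vg$ \emph{bits}. It then has $2^n$ assignments and at most $(n^2+1)^r$ clauses. The problem \#Max-$r$-CSP asks, for every $j$, for the number of assignments that violate exactly $j$ clauses. All algorithms in this paper are deterministic. Define
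\[
s_r=\inf\{\gamma\ge0:\text{\#Max-$r$-CSP can be solved in time }O(2^{\gamma n})\},
\qquad s=\sup_r s_r\in[0,1].
\]
The case $g=1$ contains Max-$r$-SAT, and the case $r=2$, $2^g=v$ contains $k\times k$ Clique. Thus $s>0$ as soon as one of these problems has a positive exponent. Hardness of $k\times k$ Clique has been proposed by Szeider as a replacement for ETH; see~\cite[Sect.~3]{MIT}. Moreover, $s=1$ unless there is one $\epsilon>0$ such that Max-$r$-SAT can be solved in time $O((2-\epsilon)^n)$ for all $r$. The hypotheses $s>0$ and $s=1$ are weakenings of \#ETH and of the strong exponential time hypothesis, respectively, and to our knowledge both are open.

Our benchmark is
\[
F_q(k,m)=q^{\mu(k-\mu)},\qquad\text{where }\mu=\min\{\log_q m,\;k/2\}.
\]
Up to a factor $O(k)$, this bounds the number of flats. It equals $m^{(1-o(1))k}$ if $m=q^{o(k)}$, and $q^{k^2/4}$ if $m\ge q^{k/2}$.

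Call an integer function $m(k)$ \emph{regular} if it is computable in time $k^{O(1)}$ and $\log m(k+1)\sim\log m(k)$. Call a rational point $(x,y)$ \emph{$q$-generic} if
\[
y\notin\{-1,0,1\}\qquad\text{and}\qquad (x-1)(y-1)\notin\{1,q,q^2,\ldots\}.
\]
For example, the point $(1,2)$, at which $T_M$ counts spanning sets, is $q$-generic for all $q$.

\begin{Thm}[Sharp hardness over any fixed finite field]\label{thm:main}
For every prime power $q$ and every $0<\epsilon<s$ there is a constant $c$ with the following property. Let $(x,y)$ be $q$-generic, and let $m(k)$ be regular with $m(k)\ge k^c$ for all large $k$. Then no algorithm evaluates $T_M(x,y)$ in time
\[
O\bigl(F_q(k,m(k))^{\,s-\epsilon}\bigr)
\]
for all linear matroids $M$ over $\F_q$ of dimension $k$ with at most $m(k)$ points.
\end{Thm}

The choices $m(k)=k^c$ and $m(k)=q^k$ address the two questions above.

\begin{Cor}
Fix a finite field $\F_q$, and consider the task of computing $T_M$ for $M\in\F_q^{k\times m}$.
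\begin{enumerate}
\item If $s>0$, then there is no constant $\gamma$ for which time $k^{\gamma k}m^{O(1)}$ suffices, even for $m=k^{O(1)}$. In particular, time $k^{o(k)}$ does not suffice.
\item If $s=1$, then there is no $\epsilon>0$ for which time $m^{(1-\epsilon)k+O(1)}$ suffices, even for $m=k^{O(1)}$, and none for which time $q^{(1/4-\epsilon)k^2}m^{O(1)}$ suffices.
\end{enumerate}
\end{Cor}

The same framework gives three further lower bounds with short proofs. Let $\sigma_d$ be the infimum of all $\gamma$ such that the satisfying assignments of a CNF formula with $n$ variables and at most $n^d$ clauses, of any width, can be counted in time $O(2^{\gamma n})$. Put $\sigma=\sup_d\sigma_d$. The fixed-width algorithms do not rule out $\sigma=1$; cf.~\cite[Sect.~1.2]{MIT}.

\begin{Thm}[Sharp hardness from CNF-SAT over fields of polynomial size]\label{thm:cnf}
Let $0<\epsilon<\sigma$ and let $c$ be a sufficiently large integer. No algorithm evaluates $T_M(1,2)$ in time $O(k^{(\sigma-\epsilon)ck})$ for all linear matroids of dimension $k$ with at most $k^c$ points over fields of characteristic two with at most $k^c$ elements.
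\end{Thm}

The theorems of~\cite{BK} hold for matrices with very sparse columns. We record that these refinements also survive. Here the gadgets are essentially those of~\cite{BK}, combined with parallel points.

\begin{Thm}[Hardness for sparse columns]\label{thm:sparse}
The Tutte polynomial of a linear matroid of dimension $k$ with $k^{O(1)}$ points cannot be computed in time $k^{o(k)}$ in either of the following settings:
\begin{enumerate}
\item fields of size $k^{O(1)}$ and at most two nonzero entries per column, provided that $s_2>0$;
\item any fixed finite field and at most three nonzero entries per column, provided that the Boolean case of \#Max-$2$-CSP cannot be solved in time $2^{o(n)}$.
\end{enumerate}
\end{Thm}

The counting Satisfiability Hypothesis (\#SH) is equivalent to the assertion that \#3-SAT has no $O(2^{n^{1-\epsilon}})$-time algorithm for any $\epsilon>0$~\cite[Theorem~2.4]{MIT}. It does not distinguish $k^k$ from $2^k$, but it does detect the quadratic exponent.

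\begin{Thm}[Hardness of the dense case under \#SH]\label{thm:sh}
Assume \#SH. Fix $q$, a $q$-generic point $(x,y)$, and $\epsilon>0$. No algorithm evaluates $T_M(x,y)$ in time $O(2^{k^{2-\epsilon}})$ for all linear matroids over $\F_q$ of dimension $k$ with at most $q^k$ points.
\end{Thm}

The matching upper bounds are elementary.

\begin{Thm}[An algorithm over the flats]\label{thm:upper}
Fix $q$. The Tutte polynomial of $M\in\F_q^{k\times m}$ can be computed in time $F_q(k,m)\,m^{O(1)}$. At a fixed rational point with $(x-1)(y-1)=q^d$ for an integer $d\ge0$, it can be evaluated in time $q^{dk}m^{O(1)}$.
\end{Thm}

Suppose that $s=1$. Then every rational point with $y\notin\{-1,0,1\}$ either has a single-exponential algorithm or has the same exponent as the whole polynomial. We do not classify the three lines $y\in\{-1,0,1\}$, and we do not know whether $s$ can be replaced by $\sigma$ in Theorem~\ref{thm:main}. When $s=1$, the constant $c$ must depend on $\epsilon$, since the algorithm of~\cite{BK} inspects only $k^{(c-1+o(1))k}$ subsets of $k^c$ points.

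The pointwise study of the Tutte polynomial goes back to the \#P-hardness theorems of Jaeger, Vertigan, and Welsh~\cite{JVW} and, over fixed finite fields, of Vertigan~\cite{Vertigan}. The closest earlier reduction with a sharp exponent that we know of is due to Stephens-Davidowitz and Vaikuntanathan~\cite{SV}. It concerns distance problems for linear codes of dimension $k$, where the scale is $q^k$ rather than $m^k$.

\subsection{Key techniques---induced matchings and congruences for character sums}

The Tutte polynomial is a weighted sum over the subspaces of $\F_q^k$. By interpolation we isolate the subspaces that are graphs of matrices $A\in\F_q^{a\times b}$, where $a+b=k$. The graph of $A$ contains the point $(z,u)$ exactly when $Au=z$. Hence $q^a$ points suffice to test any property of one vector $Au$. For $a$ slightly below $\mu$ we can afford many tests, and there are nearly $F_q(k,m)$ matrices. A sharp reduction should therefore store an assignment in $A$ with almost no redundancy.

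The difficulty is that a clause involves entries from several columns, and a test sees only one linear combination of these columns. Suppose, however, that some entries form the diagonal of a submatrix whose other entries are zero. Then the sum of their columns displays all of them. Such a set is an \emph{induced matching}. By fixing a small fraction of $A$ to zero, we can partition the remaining entries into induced matchings of size $\Theta(\log n)$. This use of induced matchings is familiar from shared communication channels~\cite{AMS} and from coded caching~\cite{SZG,YCTC}.

Most clauses of a dense instance still meet several matchings, which interfere with each other. The main new step, Lemma~\ref{lem:multiply}, removes the interference modulo a power of $q$. If the entries on a matching are known to lie in an error-correcting code, then we can multiply a combination of the characters $\psi(w^\top Au)$ by an arbitrary Boolean function of these entries and, up to scaling, obtain another such combination. The precision is raised in the spirit of the modulus-amplifying polynomials of Toda~\cite{Toda} and of Beigel and Tarui~\cite{BT}. We apply the lemma $r$ times per clause, on matchings of geometrically increasing size. The codes have rate close to one, so we can afford to enumerate which code each matching lies in.

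\subsection{Organization}

Section~\ref{sect:lower} proves the lower bounds, beginning with Theorem~\ref{thm:main}. Section~\ref{sect:upper} proves Theorem~\ref{thm:upper}.

\section{Lower bounds}\label{sect:lower}

We write $[t]=\{1,\ldots,t\}$ and denote the standard unit vectors by $\e_1,\e_2,\ldots$.

\subsection{The subspace expansion}

The following identity is a form of the classical connection between the Tutte polynomial and linear codes, due to Crapo and Rota~\cite{CR} and Greene~\cite{Greene}. Put $\chi_j(\lambda)=\prod_{i=0}^{j-1}(\lambda-q^i)$. Points are always counted with multiplicity.

\begin{Lem}[Subspace expansion]\label{lem:expansion}
Let $M\in\F_q^{k\times m}$ have rank $k$, and let $\lambda=(x-1)(y-1)$. Then
\begin{equation}\label{eq:subspaces}
(y-1)^kT_M(x,y)=\sum_{U}\chi_{k-\dim U}(\lambda)\,y^{|E\cap U|},
\end{equation}
where $U$ ranges over the subspaces of $\F_q^k$. If $\lambda=q^d$ for an integer $d\ge0$, then
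\begin{equation}\label{eq:greene}
(y-1)^kT_M(x,y)=\sum_{X\in\F_q^{d\times k}}y^{|E\cap\ker X|}.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:tutte}, the left-hand side is $\sum_S\lambda^{k-\rho(S)}(y-1)^{|S|}$. Exactly $\chi_{k-\dim U}(q^d)$ matrices $X\in\F_q^{d\times k}$ have kernel $U$. Counting the matrices that vanish on $S$ by their kernels gives
\[
\lambda^{k-\rho(S)}=\sum_{U\supseteq S}\chi_{k-\dim U}(\lambda)
\]
for all $\lambda=q^d$, and hence as an identity of polynomials. Exchanging the sums and using $\sum_{S\subseteq E\cap U}(y-1)^{|S|}=y^{|E\cap U|}$ proves \eqref{eq:subspaces}. The same count of kernels gives \eqref{eq:greene}.
\end{proof}

\subsection{Test systems}

A \emph{test} on $\F_q^{a\times b}$ is a pair $(u,Z)$ with $u\in\F_q^b$ and $Z\subseteq\F_q^a$. A matrix $A$ \emph{triggers} the test if $Au\in Z$. A \emph{test system} of \emph{length} $N$ is a list of $N$ tests, with repetitions allowed. Its \emph{histogram} records, for each $0\le j\le N$, the number of matrices that trigger exactly $j$ tests.

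We compute histograms by thickening and interpolation, as in~\cite{JVW}.

\begin{Lem}[Histograms from one point of the Tutte plane]\label{lem:histogram}
Fix a rational point $(x,y)$ with $y\notin\{-1,0,1\}$, and let $\lambda=(x-1)(y-1)$. Let $a,b\ge1$ and $k=a+b$, and suppose that $\chi_a(\lambda)\ne0$. The histogram of a test system of length $N$ on $\F_q^{a\times b}$ can be computed in time $(q^a+k+N)^{O(1)}$ from $(a+1)(b+1)(N+1)$ values $T_M(x,y)$. Each matroid $M$ is over $\F_q$, has dimension $k$, and has at most $q^a(k+N+1)^2$ points.
\end{Lem}

\begin{proof}
Let the tests be $(u_i,Z_i)$ for $i\in[N]$. Write $\F_q^k=\F_q^a\oplus\F_q^b$ and $W=\F_q^a\oplus0$. Define the multisets
\[
E_1=W\setminus\{0\},\qquad
E_2=\{(z,\e_j):z\in\F_q^a,\ j\in[b]\},\qquad
E_3=\{(z,u_i):i\in[N],\ z\in Z_i\}.
\]
For $h_1\in[a+1]$, $h_2\in[b+1]$, and $h_3\in[N+1]$, form the matroid with $h_\ell$ copies of each point of $E_\ell$. It has dimension $k$, because $E_1\cup E_2$ spans, and its size is within the stated bound. By \eqref{eq:subspaces}, its value at $(x,y)$ gives
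\[
\sum_U\chi_{k-\dim U}(\lambda)\,y^{h_1|E_1\cap U|}\,y^{h_2|E_2\cap U|}\,y^{h_3|E_3\cap U|}.
\]
The powers of $y$ are distinct and nonzero, so the Vandermonde systems below are invertible.

The number $|E_1\cap U|$ is one of the $a+1$ values $q^i-1$ with $0\le i\le a$. By varying $h_1$ we obtain, for all $h_2$ and $h_3$, the part of the sum with $U\cap W=0$.

Such a subspace contains at most one vector $(z,u)$ for each $u$. Hence $|E_2\cap U|\le b$, with equality exactly when $U=\{(Au,u):u\in\F_q^b\}$ for some $A\in\F_q^{a\times b}$. By varying $h_2$ we obtain the part of the sum over these graphs.

The graph of $A$ has codimension $a$, and it contains one point of $E_3$ for each test that $A$ triggers. Varying $h_3$ and dividing by $\chi_a(\lambda)$ gives the histogram.
\end{proof}

We will use \emph{guards} to restrict the matrices that are counted. Given $N_0$ ordinary tests and some further tests called guards, repeat each guard $N_0+1$ times. The entries $0,1,\ldots,N_0$ of the histogram then count exactly the matrices that trigger no guard, by the number of ordinary tests that they trigger.

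\subsection{Patterns and induced matchings}

A \emph{pattern} is a set $P\subseteq[a]\times[b]$ of \emph{free} cells. A matrix is \emph{supported on} $P$ if it vanishes outside $P$. An \emph{induced matching} is a sequence $B=((i_1,j_1),\ldots,(i_t,j_t))$ of free cells such that $(i_\nu,j_{\nu'})\notin P$ whenever $\nu\ne\nu'$. Every subsequence is again an induced matching. We write $A|_B\in\F_q^t$ for the word formed by the entries of $A$ on $B$. If $A$ is supported on $P$, then
\begin{equation}\label{eq:read}
\bigl(A(\e_{j_1}+\cdots+\e_{j_t})\bigr)_{i_\nu}=A_{i_\nu j_\nu}\qquad\text{for all }\nu\in[t].
\end{equation}
Thus one test can check any property of $A|_B$.

We need matchings that meet a constant fraction of the rows, in a pattern whose number of columns is subexponential in the number of rows. Such patterns are known in coded caching~\cite{SZG}. We use the Kronecker square of an array of Yan, Cheng, Tang, and Chen~\cite{YCTC}.

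\begin{Lem}[A dense tile]\label{lem:tile}
For integers $L\ge2$ and $h\ge1$ there is an explicit pattern with $(hL)^2$ rows and $L^{2h}$ columns in which a fraction $(1-1/L)^2$ of the cells is free, and the free cells are partitioned into induced matchings of size $h^2$.
\end{Lem}

\begin{proof}
First take rows $(i,\alpha)\in[h]\times\Z_L$ and columns $z\in\Z_L^h$, and call a cell free if $z_i\ne\alpha$. For $z\in\Z_L^h$ and $\gamma\in\Z_L\setminus\{0\}$, consider the $h$ free cells
\[
\bigl((i,z_i),\,z+\gamma\e_i\bigr),\qquad i\in[h].
\]
They form an induced matching, since the $i$th coordinate of $z+\gamma\e_{i'}$ is $z_i$ when $i'\ne i$. A free cell $((i,\alpha),z')$ lies in exactly one of these matchings, namely the one with $\gamma=z'_i-\alpha$ and $z=z'-\gamma\e_i$.

Now take pairs of rows and pairs of columns, and call a cell free if both of its components are free. The products of two matchings partition the free cells. Each product is induced, because two distinct cells in it differ in at least one component.
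\end{proof}

\subsection{A congruence for rank-one character sums}

Fix $q$, and let $p$ be the characteristic of $\F_q$. Let $\zeta$ be a primitive complex $p$th root of unity, and put
\[
R=\Z[\zeta],\qquad \pi=1-\zeta,\qquad \kappa=(p-1)\log_pq.
\]
We use the standard fact $\pi^{p-1}R=pR$, which gives $\pi^\kappa R=qR$. Let $\psi(\alpha)=\zeta^{\Tr\alpha}$, where $\Tr:\F_q\to\F_p$ is the trace. Every value of the additive character $\psi$ is congruent to $1$ modulo $\pi$.

A \emph{rank-one sum} with $N$ terms is an expression
\[
\Phi(A)=\sum_{i=1}^Nc_i\,\psi(w_i^\top Au_i),\qquad c_i\in R,\quad w_i\in\F_q^a,\quad u_i\in\F_q^b.
\]
Each term depends on $A$ through a single vector $Au_i$. The next lemma assumes nothing about how the vectors $w_i$ and $u_i$ are placed relative to $B$.

\begin{Lem}[Multiplying by a function of an induced matching]\label{lem:multiply}
Let $B$ be an induced matching of size $t$ in a pattern $P$, and let $J\ge1$ be an integer. Let $\mathcal C\subseteq\F_q^t$ be a set of words at pairwise Hamming distance at least $2\kappa J$, and let $f:\mathcal C\to\{0,1\}$. For every rank-one sum $\Phi$ with $N$ terms there is a rank-one sum $\Phi'$ with at most $q^{2t}N$ terms such that
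\[
\Phi'(A)\equiv q^t\,f(A|_B)\,\Phi(A)\pmod{q^{t+J}R}
\]
for all $A$ supported on $P$ with $A|_B\in\mathcal C$. It can be computed in time polynomial in $q^t$ and the size of $\Phi$.
\end{Lem}

\begin{proof}
By $R$-linearity we may assume that $\Phi(A)=\psi(w^\top Au)$. Let the cells of $B$ be $(i_\nu,j_\nu)$ for $\nu\in[t]$. For $\omega,\xi\in\F_q^t$ put
\[
w_\omega=w+\sum_\nu\omega_\nu\e_{i_\nu},\qquad u_\xi=u+\sum_\nu\xi_\nu\e_{j_\nu}.
\]
Let $A$ be supported on $P$, and write $\alpha=A|_B$, $\eta_\nu=(Au)_{i_\nu}$, and $\theta_\nu=(w^\top A)_{j_\nu}$. Since $B$ is induced,
\begin{equation}\label{eq:bilinear}
w_\omega^\top Au_\xi=w^\top Au+\sum_{\nu=1}^t\bigl(\omega_\nu\eta_\nu+\xi_\nu\theta_\nu+\omega_\nu\xi_\nu\alpha_\nu\bigr).
\end{equation}

We first compare one coordinate of $\alpha$ with a candidate word $z\in\mathcal C$. Define
\[
\beta^z_\nu=\frac1q\sum_{\omega_\nu,\xi_\nu\in\F_q}\psi\bigl(\omega_\nu\eta_\nu+\xi_\nu\theta_\nu+\omega_\nu\xi_\nu(\alpha_\nu-z_\nu)\bigr)
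=\sum_{\substack{\xi_\nu\in\F_q\\ \eta_\nu+\xi_\nu(\alpha_\nu-z_\nu)=0}}\psi(\xi_\nu\theta_\nu).
\]
The second expression shows that $\beta^z_\nu\in R$. That sum has exactly one term if $\alpha_\nu\ne z_\nu$, and it has $0$ or $q$ terms otherwise. Therefore, whatever the values of $\eta_\nu$ and $\theta_\nu$,
\begin{equation}\label{eq:beta}
\beta^z_\nu\equiv
\begin{cases}1&\text{if }\alpha_\nu\ne z_\nu,\\ 0&\text{if }\alpha_\nu=z_\nu\end{cases}
\pmod{\pi R}.
\end{equation}

Next we raise the precision. Define
\[
\Theta_z=\sum_{\substack{I\subseteq[t]\\|I|<\kappa J}}\ \prod_{\nu\in I}\beta^z_\nu\prod_{\nu\notin I}(1-\beta^z_\nu).
\]
The same sum over all $I\subseteq[t]$ equals $1$. Suppose that $\alpha\in\mathcal C$. If $z=\alpha$, then by \eqref{eq:beta} each omitted term has at least $\kappa J$ factors divisible by $\pi$. If $z\ne\alpha$, then each included set $I$ misses more than $\kappa J$ of the positions where $z$ and $\alpha$ differ, and each such position contributes a factor divisible by $\pi$. Since $\pi^{\kappa J}R=q^JR$, we conclude that
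\begin{equation}\label{eq:decode}
\sum_{z\in\mathcal C}f(z)\,\Theta_z\equiv f(\alpha)\pmod{q^JR}.
\end{equation}

It remains to express $q^t\Phi(A)$ times the left-hand side as a rank-one sum. For $S\subseteq[t]$, equation~\eqref{eq:bilinear} gives
\begin{equation}\label{eq:monomial}
q^t\,\psi(w^\top Au)\prod_{\nu\in S}\beta^z_\nu
=q^{t-|S|}\sum_{\omega,\xi}\psi\Bigl(-\sum_{\nu\in S}\omega_\nu\xi_\nu z_\nu\Bigr)\,\psi(w_\omega^\top Au_\xi),
\end{equation}
where $\omega$ and $\xi$ range over the vectors that vanish outside $S$. The coefficients on the right lie in $R$ and do not depend on $A$. Each $\Theta_z$ is a fixed multilinear polynomial in $\beta_1^z,\ldots,\beta_t^z$ with integer coefficients. Expanding it and applying \eqref{eq:monomial}, we write $q^t\Phi(A)\sum_zf(z)\Theta_z$ as a rank-one sum $\Phi'$ over the $q^{2t}$ pairs $(w_\omega,u_\xi)$. This takes $q^{O(t)}$ operations on numbers of $O(t)$ bits, and \eqref{eq:decode} gives the required congruence.
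\end{proof}

\subsection{From constraint satisfaction to test systems}

In the next lemma the matrix has barely more bits than the instance, and the bound on the number of tests does not depend on $a$.

\begin{Lem}[An embedding of rate close to one]\label{lem:embed}
Fix $q$, $r$, and $0<\delta<1$. There is a constant $C\ge1$ such that the following holds for all large $n$. Let $a$ and $b$ be integers with
\begin{equation}\label{eq:ab}
a\ge C\log_qn,\qquad b\ge n^{1/3},\qquad (1+\delta)n\le ab\log_2q\le2n.
\end{equation}
Then \#Max-$r$-CSP on $n$ bits reduces, in time $2^{\delta n}(nq^a)^{O(1)}$, to computing the histograms of at most $2^{\delta n}$ test systems on $\F_q^{a\times b}$, each of length at most $n^C$.
\end{Lem}

\begin{proof}
All implicit constants depend only on $q$, $r$, and $\delta$.

\smallskip
\emph{Parameters.}
Choose an integer $L\ge2$ with $(1-1/L)^5(1+\delta)\ge1$. Choose an integer $K\ge L$ so large that, for every $t$, a Hamming ball of radius $2\kappa t/K$ in $\F_q^t$ has at most $2^{\delta t/(2r)}$ elements. This is possible because a ball of radius $\gamma t\le t/2$ has at most $2^{H(\gamma)t}q^{\gamma t}$ elements, where $H$ is the binary entropy function. Let $J$ be the least perfect square with $q^J>(n^2+1)^r$. Put
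\[
J_\ell=(K+1)^{\ell-1}J,\qquad t_\ell=KJ_\ell,\qquad h=K(K+1)^{r-1}\sqrt J.
\]
Then $J_{\ell+1}=J_\ell+t_\ell$, and each of $t_1,t_2,\ldots,t_r,h^2$ divides the next. These numbers and $J_{r+1}$ are all $\Theta(\log n)$.

\smallskip
\emph{Blocks.}
The tile of Lemma~\ref{lem:tile} has $O(\log n)$ rows and $2^{O(\sqrt{\log n})}$ columns. For large $C$ and $n$, at least $L$ tiles fit into $[a]\times[b]$ in each direction. Place a maximal grid of tiles, and let $P$ consist of their free cells. Then $|P|\ge(1-1/L)^4ab$, and $P$ is partitioned into induced matchings of size $h^2$. For each $\ell\in[r]$, cut every matching into consecutive \emph{blocks of level $\ell$}, each of size $t_\ell$. Every block of level $1$ lies in a unique block of each level.

\smallskip
\emph{Storing an assignment.}
A variable has $g\le\log_2n$ bits, and $t_1\log_2q\ge L\log_2n$. A block of level $1$ has room for $\lfloor t_1\log_2q/g\rfloor$ variables, which amounts to at least $(1-1/L)t_1\log_2q$ bits. The total room is at least $(1-1/L)^5ab\log_2q\ge n$ bits. Distribute the variables among the blocks of level $1$, and for each such block fix an injection from the assignments of its variables into $\F_q^{t_1}$.

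Call $A$ \emph{valid} if it is supported on $P$ and its word on every block of level $1$ lies in the image of the corresponding injection. Valid matrices are in bijection with assignments. Let $\operatorname{viol}(A)$ be the number of clauses violated by the assignment that $A$ stores.

\smallskip
\emph{Colors.}
For each $\ell\in[r]$, color $\F_q^{t_\ell}$ greedily so that distinct words of the same color have distance more than $2\kappa J_\ell=2\kappa t_\ell/K$. This takes time $n^{O(1)}$ and uses at most $2^{\delta t_\ell/(2r)}$ colors. A \emph{profile} $\Gamma$ prescribes a color for every block of every level. The blocks of one level cover at most $ab\le2n$ cells, so there are at most $2^{\delta n}$ profiles. Call a valid matrix \emph{$\Gamma$-valid} if its words have the prescribed colors. Every valid matrix is $\Gamma$-valid for exactly one $\Gamma$. We fix a profile $\Gamma$ and build one test system for it.

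\smallskip
\emph{Clauses.}
The indicator that a given clause is violated is a product $f_1f_2\cdots f_r$, where $f_\ell$ indicates that the $\ell$th variable of the clause takes its specified value. For a shorter clause we repeat a factor. On $\Gamma$-valid matrices, $f_\ell$ is a function of the word on the block of level $\ell$ that contains this variable, and that word lies in the color class prescribed by $\Gamma$.

Start from $\Phi_0=1=\psi(0)$. For $\ell=1,\ldots,r$, obtain $\Phi_\ell$ by applying Lemma~\ref{lem:multiply} to $\Phi_{\ell-1}$ with this block, this color class, the function $f_\ell$, and precision $J_\ell$. We claim that on $\Gamma$-valid matrices
\[
\Phi_\ell\equiv q^{J_{\ell+1}-J}f_1\cdots f_\ell\pmod{q^{J_{\ell+1}}R}.
\]
This is clear for $\ell=0$. For $\ell\ge1$, the lemma gives $\Phi_\ell\equiv q^{t_\ell}f_\ell\Phi_{\ell-1}$ modulo $q^{t_\ell+J_\ell}$. The induction hypothesis determines $\Phi_{\ell-1}$ modulo $q^{J_\ell}$, and $t_\ell+J_\ell=J_{\ell+1}$, so the claim follows.

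The sum $\Phi_r$ has at most $q^{2(t_1+\cdots+t_r)}=n^{O(1)}$ terms. Put $Q=q^{J_{r+1}}=n^{O(1)}$. Adding over all clauses, we obtain a rank-one sum $\Phi$ with $n^{O(1)}$ terms such that
\begin{equation}\label{eq:total}
\Phi(A)\equiv Qq^{-J}\operatorname{viol}(A)\pmod{QR}\qquad\text{for all $\Gamma$-valid }A.
\end{equation}

\smallskip
\emph{Tests.}
Let $\tau:R\to\Z$ extract the coefficient of $1$ in the $\Z$-basis $1,\zeta,\ldots,\zeta^{p-2}$. For each term $c\,\psi(w^\top Au)$ of $\Phi$ and each $i\in[Q-1]$, introduce the test
\[
\Bigl(u,\ \bigl\{z\in\F_q^a:\bigl(\tau(c\,\psi(w^\top z))\bmod Q\bigr)\ge i\bigr\}\Bigr),
\]
where residues are taken in $\{0,\ldots,Q-1\}$. These are $n^{O(1)}$ tests. The number $G(A)$ of them triggered by $A$ is congruent to $\tau(\Phi(A))$ modulo $Q$. Since $0\le\operatorname{viol}(A)<q^J$, equation~\eqref{eq:total} gives
\begin{equation}\label{eq:recover}
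\operatorname{viol}(A)=\frac{q^J}{Q}\,\bigl(G(A)\bmod Q\bigr)\qquad\text{for all $\Gamma$-valid }A.
\end{equation}

Finally we add $O(n)$ guards. For each $j\in[b]$, a guard with $u=\e_j$ is triggered if column $j$ has a nonzero entry outside $P$. For each block, a guard reads its word as in \eqref{eq:read}. It is triggered if the word has the wrong color or, at level $1$, lies outside the image of the injection. A matrix triggers no guard exactly when it is $\Gamma$-valid.

After the guards are repeated, the length is still $n^{O(1)}$, and we enlarge $C$ accordingly. By \eqref{eq:recover}, the histogram gives the distribution of $\operatorname{viol}$ on the $\Gamma$-valid matrices. Summing over all profiles solves the instance.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By decreasing $\epsilon$ we may assume that it is rational. Choose $r$ with $s_r>s-\epsilon/2$, and put $\delta=\epsilon/10$. Take $C$ from Lemma~\ref{lem:embed}, and let $c=\lceil9C/\delta\rceil$. Suppose that an algorithm with the stated running time exists for some $(x,y)$ and $m(k)$.

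Write $\mu(k)=\min\{\log_qm(k),k/2\}$ and
\[
\Lambda(k)=\log_2F_q(k,m(k))=\mu(k)\bigl(k-\mu(k)\bigr)\log_2q.
\]
For large $k$ we have $c\log_qk\le\mu(k)\le k/2$. Regularity gives $\mu(k+1)\sim\mu(k)$, and hence $\Lambda(k+1)\sim\Lambda(k)$.

Given an $r$-CSP instance on $n$ bits, with $n$ large, let $k$ be the least integer with $\Lambda(k)\ge(1+3\delta)n$. Then $\Lambda(k)\le(1+4\delta)n$, and the bounds on $\mu$ give $2n^{1/3}\le k\le n$. Put
\[
a=\lfloor(1-\delta)\mu(k)\rfloor,\qquad b=k-a.
\]
We verify \eqref{eq:ab}. We have $a\ge(c/4)\log_qn\ge C\log_qn$ and $b\ge k/2\ge n^{1/3}$. Since $a\le\mu(k)\le k/2$, we have $ab\log_2q\le\Lambda(k)\le2n$. Finally,
\[
ab\log_2q\ge(1-\delta-o(1))\Lambda(k)\ge(1+\delta)n,
\]
because $(1-\delta)(1+3\delta)>1+\delta$.

Apply Lemma~\ref{lem:embed}, and then Lemma~\ref{lem:histogram}; here $\chi_a((x-1)(y-1))\ne0$ since $(x,y)$ is $q$-generic. We obtain $2^{\delta n}n^{O(1)}$ matroids of dimension $k$. The number of points in each is at most
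\[
q^a(k+n^C+1)^2\le q^{\mu(k)}q^{-\delta\mu(k)}n^{3C}\le m(k)\,n^{-\delta c/3}\,n^{3C}\le m(k).
\]
So the assumed algorithm evaluates each of them in time $O(2^{(s-\epsilon)(1+4\delta)n})$.

Since $a\le b$, we have $q^a=2^{O(\sqrt n)}$, and the reductions take time $2^{\delta n+o(n)}$. The total time is thus at most
\[
2^{\delta n+(s-\epsilon)(1+4\delta)n+o(n)}\le2^{(s-\epsilon/2)n+o(n)}.
\]
This contradicts $s_r>s-\epsilon/2$. \qed

\subsection{Proof of Theorem~\ref{thm:cnf}}

We combine Schuler's width reduction~\cite{Schuler} with a parity gadget of the kind used in~\cite{SV}. Again let $\epsilon$ be rational. Choose $d$ with $\sigma_d>\sigma-\epsilon/2$, and put $\delta=\epsilon/10$. Consider a formula with $n$ variables and at most $n^d$ clauses, no clause containing a variable twice. Let $w=\lceil\delta^{-1}\log_2(n^d+n+1)\rceil$.

While some clause has more than $w$ literals, branch on its first $w$ literals. In the first branch, replace the clause by their disjunction. In the second, set them all to false, simplify, and record these values as unit clauses. The two branches partition the satisfying assignments. A path takes the first branch at most $n^d$ times and the second at most $n/w$ times. Hence there are at most $(n^d+n+1)^{n/w}\le2^{\delta n}$ leaves. Discard those with an empty clause. Each remaining leaf has at most $n^d+n$ clauses, all of width at most $w$.

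Let $k$ be the least integer with $(k-1)\lfloor(1-\delta)c\log_2k\rfloor\ge n$. Put $q=2^{\lfloor(1-\delta)c\log_2k\rfloor}$, $a=1$, and $b=k-1$. Identify the variables with $n$ of the coordinates of $A\in\F_q^{1\times b}$ in a basis over $\F_2$. The unused coordinates multiply all counts by a known factor. Every $\F_2$-linear form in $A$ equals $\Tr(Au)$ for some $u\in\F_q^b$. Thus, for each subset of the literals of a clause, there is a test triggered exactly when an odd number of these literals is true.

Introduce all these tests for a given leaf. A clause of width $w'$ contributes $2^{w'-1}$ triggered tests if it is satisfied, and none otherwise. So the number of satisfying assignments is determined by one entry of the histogram. The length is at most $n^C$, where $C\ge1$ depends only on $d$ and $\delta$.

Apply Lemma~\ref{lem:histogram} at $(1,2)$, noting that $\chi_1(0)=-1$. For large $n$ we have $\sqrt n\le k\le n$. Hence for $c\ge6C/\delta$ the matroids have at most $k^{(1-\delta)c}n^{3C}\le k^c$ points. Also $ck\log_2k\le(1+2\delta)n$ for large $n$. An algorithm as in the theorem would therefore give
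\[
\sigma_d\le\delta+(\sigma-\epsilon)(1+2\delta)<\sigma-\epsilon/2,
\]
a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:sparse}}

Take a $2$-CSP instance on $n$ bits, with Boolean variables in case (2). Merge its variables into words $x_1,\ldots,x_v$ of $g$ bits each, padding the last word with dummy bits that multiply all counts by a known factor. In case (1) we arrange that $\frac12\log_2n\le g\le\log_2n$, and in case (2) we take $g=\lfloor\frac14\log_qn\rfloor$. In both cases $v=\Theta(n/\log n)$.

Introduce copies $x'_1,\ldots,x'_v$, and call a condition ``$x_i=\alpha$ and $x'_j=\beta$'' an \emph{event}. Forbidding the events with $i=j$ and $\alpha\ne\beta$ forces $x'=x$. The violation of a clause is then a disjoint union of $n^{O(1)}$ events, which we wish to count.

View the columns of a matrix $M$ as homogeneous linear equations in $k$ unknowns with values in $\F_q^d$. By \eqref{eq:greene}, $T_M$ determines for each $j$ how many tuples satisfy exactly $j$ equations. We use \emph{counted}, \emph{forbidden}, and \emph{required} equations, with multiplicities $1$, $N$, and $N^2$, where $N$ exceeds the total number of equations. The base-$N$ digits of $j$ then give the number of satisfied equations of each kind. It remains to represent each event by one equation.

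In case (1), let $D=2^g$, $q=2D^2$, and $d=1$. Let $\gamma$ generate $\F_q^*$, and read words as integers in $\{0,\ldots,D-1\}$. The unknowns are $Z$, $X_i$, and $X_i'$ for $i\in[v]$. Forbid $Z=0$. For $\theta\in\F_q$, forbid $X_i=\theta Z$ unless $\theta=\gamma^{D\alpha}$ for a word $\alpha$, and forbid $X'_i=\theta Z$ unless $\theta=\gamma^{-\beta}$ for a word $\beta$. Each pair $(x,x')$ is now represented exactly $q-1$ times. The event ``$x_i=\alpha$ and $x'_j=\beta$'' is the equation $X_i=\gamma^{D\alpha+\beta}X'_j$.

In case (2), let $d=2g$. The unknowns are $X_i$ and $X_i'$ for $i\in[v]$, together with $Z_z$ for the at most $\sqrt n$ vectors $z\in\F_q^d$. Require $Z_{z+\theta z'}=Z_z+\theta Z_{z'}$ for all $z,z'$ and all $\theta\in\F_q$, and forbid $Z_z=0$ for $z\ne0$. These conditions say that $z\mapsto Z_z$ is an invertible linear map. Forbid $X_i=Z_z$ unless $z\in\{0,1\}^g\times\{0\}^g$, and forbid $X'_i=Z_z$ unless $z\in\{0\}^g\times\{0,1\}^g$. Each pair $(x,x')$ is represented exactly $|\mathrm{GL}_d(\F_q)|$ times. The event is the equation $X_i+X'_j=Z_{(\alpha,\beta)}$.

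In both cases the matrix has full row rank $k=\Theta(n/\log n)$. It has $k^{O(1)}$ columns of the stated sparsity, over a field of size $k^{O(1)}$. An algorithm with running time $k^{o(k)}$ would solve the instance in time $2^{o(n)}$, contrary to the respective assumption. \qed

\subsection{Proof of Theorem~\ref{thm:sh}}

Take a 3-CNF formula with $n=g^2$ variables, after padding. Arrange the variables in a $g\times g$ matrix $X$ with entries in $\{0,1\}$; a similar arrangement underlies the rank-width lower bounds of Bergougnoux, Korhonen, and Nederlof~\cite{BKN}. Let $a=b=3g$.

Guards with $u=\e_j$ force $A$ to be block diagonal, with three $g\times g$ blocks that have entries in $\{0,1\}$. Guards with $u=\e_j+\e_{g+j}+\e_{2g+j}$ force the three blocks to equal one matrix $X$. If the variables of a clause lie in columns $j_1,j_2,j_3$ of $X$, then $A(\e_{j_1}+\e_{g+j_2}+\e_{2g+j_3})$ lists these three columns. So one test detects whether the clause is violated.

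By Lemma~\ref{lem:histogram}, counting the satisfying assignments reduces in time $2^{O(\sqrt n)}$ to $n^{O(1)}$ evaluations in dimension $k=6g$, with at most $q^{3g}n^{O(1)}\le q^k$ points for large $n$. We may assume $\epsilon<1$. An $O(2^{k^{2-\epsilon}})$-time algorithm would then solve \#3-SAT in time $2^{O(n^{1-\epsilon/2})}$, contradicting \#SH. \qed

\section{A matching upper bound}\label{sect:upper}

This section proves Theorem~\ref{thm:upper}. Its second assertion follows by evaluating the sum \eqref{eq:greene} term by term.

For the first assertion, call a subspace a \emph{flat} if it is spanned by columns of $M$. The number of flats of dimension $\ell$ is at most $m^\ell$. It is also at most the number of all $\ell$-dimensional subspaces, which is bounded by
\[
q^{\ell(k-\ell)}\prod_{i\ge1}(1-q^{-i})^{-1}\le4q^{\ell(k-\ell)}.
\]
Let $\mu=\min\{\log_qm,k/2\}$. If $\mu=k/2$ or $\ell\ge k-\mu$, the second bound is at most $4F_q(k,m)$. Otherwise $m^\ell=q^{\mu\ell}\le F_q(k,m)$. Hence there are at most $4(k+1)F_q(k,m)$ flats.

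Process the columns in order. For each flat $U$ reached so far and each $j$, store the number of $j$-element subsets of the processed columns that span $U$. Flats are represented in reduced echelon form and kept in a balanced search tree. When a column $e$ is processed, the old count at $(U,j)$ contributes to the new counts at $(U,j)$ and at $(U+\F_qe,\,j+1)$. The final table counts the subsets of $E$ by rank and size, which gives $T_M$ by \eqref{eq:tutte}. The total time is $F_q(k,m)\,m^{O(1)}$. \qed

\end{document}
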